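\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\indc}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Eden growth with mutation and selection]{A quantitative shape theorem for Eden growth with mutation and selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a population spreading on $\Z^d$, $d\geq2$, with heritable and mutating growth rates has a deterministic convex limit shape, provided that either heredity or selection is weak in an explicit sense. The error at time $t$ is at most $Ct^{1/2}\log^2t$. The usual monotonicity and subadditivity properties are not available. We replace them by a comparison principle for mean arrival times which holds up to a logarithmic error.
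\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and informal description of the results}
We study the multitype version of the growth model of Eden~\cite{E} and Richardson~\cite{R} on $\Z^d$, $d\geq 2$. Each site is vacant or is occupied, permanently, by an individual carrying a type. The dynamics is as follows:
\begin{equation}\label{e.model}
\begin{gathered}
\text{an individual of type $i$ at $x$ fills a vacant neighbor $x+e$ at rate $b(i,e)$,}\\
\text{and the type of the offspring has law $\pi_{i,e}$.}
\end{gathered}
\end{equation}
The dependence of $b$ on $i$ is \emph{selection}, and the dependence of $\pi$ on $i$ is \emph{heredity}. Models of this kind are used to describe evolution at the edge of an expanding population, where they have been explored by simulation and by physical arguments; see Hallatschek and Nelson~\cite{HN} and Kuhr, Leisner and Frey~\cite{KLF}. The first mathematical question is whether the occupied set $A_t$ satisfies a \emph{shape theorem}, that is, whether $t^{-1}A_t$ has a deterministic limit.

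\smallskip

If there is no selection, then $A_t$ is Richardson's model. If there is no heredity, so that all the laws $\pi_{i,e}$ coincide, then types can be assigned to the sites in advance. In both cases $A_t$ is a ball in a first-passage percolation model, and the shape theorem follows from subadditivity, as in Richardson~\cite{R} and Cox and Durrett~\cite{CD}. For independent passage times, error bounds of order $t^{1/2}\log t$ are due to Kesten~\cite{K} and Alexander~\cite{A}. The subadditive method has been extended to many other processes; a general result for additive systems is given by Deshayes and Siest~\cite{DS}.

When heredity and selection are both present, this method breaks down at its first step. An additional individual can fill a site slightly earlier with a slow offspring, and so deny it to a fast one. The natural coupling therefore does not preserve inclusion of the occupied sets, and restarting the process from one of its points gives no bound in either direction.

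Finding limit shapes for such non-monotone processes is a well-known open problem; see the discussion in~\cite{DS}. Most of the results are one-dimensional, such as those of Blondel~\cite{B} and Birkner, Callegaro and \v{C}ern\'y~\cite{BCC}. In higher dimensions, Maillard and Penington~\cite{MP} showed that a branching random walk with weak competition stays close to the shape of the free one, and a limit shape for an oriented kinetically constrained model appears in the recent preprint~\cite{NE}. The work closest to~\eqref{e.model} concerns first-passage percolation in a hostile environment, which is the case of two types with irreversible mutation. For it, Sidoravicius and Stauffer~\cite{SS} proved that the fast type can survive and grow linearly, Finn and Stauffer~\cite{FS} studied coexistence, and Candellero and Stauffer~\cite{CS} showed that monotonicity really fails on some graphs. As far as we know, the existence of an asymptotic speed for~\eqref{e.model}, even in one direction, was open whenever heritable types with different rates keep reappearing at the front.

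\smallskip

Here we prove the shape theorem for arbitrary rates if heredity is weak, and for a wide class of mutation kernels if selection is weak. We find a deterministic convex body $\mathcal B$ such that, roughly,
\[
A_t\approx A_0+t\mathcal B\qquad\text{up to an error of order }t^{1/2}\log^2t,
\]
whatever the initial set and the initial types.

\subsection{Hypotheses}
We write $|\cdot|$ for the $\ell^1$ norm, $\mathcal E$ for the set of unit vectors of $\Z^d$, and $Q_n:=[-n,n]^d\cap\Z^d$. The types form a standard Borel space $I$, which the reader may take to be finite. The function $b$ and the probability kernel $\pi$ are measurable on $I\times\mathcal E$, and for some $\Lambda\geq1$,
\[
1\leq b(i,e)\leq\Lambda\qquad\text{for all }i\in I,\ e\in\mathcal E.
\]
We assume \emph{one} of the following two conditions.

\smallskip

\noindent\emph{Weak heredity.} There exists $\ep\in(0,\frac14)$ such that
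\begin{equation}\label{e.H}
\pi_{i,e}\leq(1+\ep)\,\pi_{i',e'}\qquad\text{for all }i,i'\in I\text{ and }e,e'\in\mathcal E.
\end{equation}

\noindent\emph{Weak selection.} There exists $\rho\in[0,1)$ such that, for all $i,i'\in I$ and $e\in\mathcal E$,
\begin{equation}\label{e.S}
\|\pi_{i,e}-\pi_{i',e}\|\leq\rho,\qquad\text{and}\qquad\Lambda\leq1+\frac{(1-\rho)^2}{2400\,d}.
\end{equation}
Here $\|\pi-\pi'\|:=\sup_J|\pi(J)-\pi'(J)|$. In the second case we set $\ep:=(1-\rho)/20$. Throughout, $C$ and $c$ are positive constants which depend only on $(d,\Lambda,\ep)$ and may change from one occurrence to the next.

\smallskip

The threshold in~\eqref{e.H} does not depend on the dimension, the rates or the number of types. As an example, take a fast and a slow type, with mutation probabilities $p\in(0,1)$ from fast to slow and $q\in(0,1)$ from slow to fast. Then~\eqref{e.H} holds, for any two rates, if $p/(1-q)$ and $q/(1-p)$ belong to $(\frac45,\frac54)$. Condition~\eqref{e.S} holds, for any $p$ and $q$, if the two rates are close enough. Together they cover an open neighborhood of both first-passage percolation families described above.

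Some hypothesis is necessary. If $p=q=0$ we obtain the competition model of H\"aggstr\"om and Pemantle~\cite{HP}. Started from one individual of each type, either type can surround the other, so the limit is random if the rates differ. We do not claim that our conditions are sharp. The regime in which heredity and selection are both strong, which contains the survival phase of~\cite{SS}, is not treated here.

\smallskip

A \emph{configuration} $\eta$ is a finite nonempty set $A\subseteq\Z^d$ with a type at each of its points. We write $\P_\eta$ and $\E_\eta$ for the law of the process started from $\eta$ and the corresponding expectation, and $\tau_z$ for the time at which $z$ becomes occupied.

\subsection{An approximate comparison principle}
Our first result carries most of the difficulty. It says that, on average, a larger population cannot be much slower than a smaller one.

\begin{thm}\label{t.comp}
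Let $n\geq2$, $r\geq0$ and $z\in Q_n$, and let $\eta,\eta'$ be configurations with occupied sets $A,A'\subseteq Q_n$. If every point of $A$ is within distance $r$ of $A'$, then
\[
\E_{\eta'}[\tau_z]\leq\E_\eta[\tau_z]+C(r+\log n).
\]
\end{thm}

Nothing is assumed about the types in $\eta$ and $\eta'$. Events which violate monotonicity have positive density, so a direct perturbation argument would give an error proportional to $n$. We avoid this by delaying a part of the population and counting the sites at which the two parts arrive simultaneously. In first-passage percolation, the number of relevant ties is bounded because, as one weight increases, the optimal path abandons it at most once. This is the principle behind the isolation lemma of Mulmuley, Vazirani and Vazirani~\cite{MVV}. Our process has no variational formula, and we recover such a bound from a commutator identity and an induction on the number of vacant sites.

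\subsection{Error estimates for the arrival times}
The second result identifies the arrival times, uniformly in the initial configuration.

\begin{thm}\label{t.arr}
There is a convex, positively homogeneous function $\mu$ on $\R^d$, with $c|x|\leq\mu(x)\leq C|x|$, such that the following holds. For every $n\geq2$, $z\in Q_n$ and configuration $\eta$ with occupied set $A\subseteq Q_n$,
\begin{equation}\label{e.bias}
\Big|\E_\eta[\tau_z]-\min_{x\in A}\mu(z-x)\Big|\leq Cn^{1/2}\log^2n
\end{equation}
and, for $0\leq\lambda\leq n$,
\begin{equation}\label{e.conc}
\P_\eta\Big[\big|\tau_z-\E_\eta[\tau_z]\big|>\lambda\Big]\leq C\exp\Big(-\frac{\lambda^2}{Cn\log^2n}\Big).
\end{equation}
\end{thm}

Thus fronts of any form, not only those issued from a point, obey Huygens' principle on large scales. The proof of~\eqref{e.conc} uses a martingale which reveals the process as its front advances. This technique is due to Kesten~\cite{K} and Zhang~\cite{Z}, and to Armstrong and Cardaliaguet~\cite{AC} in a setting where, as here, restarting from the front is legitimate only up to an error. The proof of~\eqref{e.bias} uses the convex hull argument of Alexander~\cite{A}, together with Tessera's idea~\cite{T} of showing that the mean arrival time is almost geodesic.

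\subsection{The shape theorem}
Set $\mathcal B:=\{x\in\R^d:\mu(x)\leq1\}$.

\begin{thm}\label{t.shape}
For every initial configuration, almost surely, for all sufficiently large $t$,
\[
\big(t-Ct^{1/2}\log^2t\big)\mathcal B\cap\Z^d\ \subseteq\ A_t\ \subseteq\ \big(t+Ct^{1/2}\log^2t\big)\mathcal B.
\]
\end{thm}

Up to one logarithm, this is the bound of~\cite{K,A} for first-passage percolation. We do not expect the exponent $1/2$ to be optimal.

\subsection{Outline of the paper}
Section~\ref{s.basic} sets up the process in a box. Theorem~\ref{t.comp} is proved in Section~\ref{s.delay}. The random error is estimated in Section~\ref{s.fluc}, and the nonrandom error in Section~\ref{s.bias}, which contains the proofs of Theorems~\ref{t.arr} and~\ref{t.shape}. The hypotheses~\eqref{e.H} and~\eqref{e.S} are used only in Lemma~\ref{l.type}, whose proof under~\eqref{e.S} is given in Section~\ref{s.sel}.

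\section{Basic properties of the process in a box}\label{s.basic}

We fix $n\geq2$ and a \emph{target} $z\in Q:=Q_n$, suppress all births outside $Q$, and write $\tau:=\tau_z$. We also fix $i_0\in I$ and $e_0\in\mathcal E$.

It is useful to enlarge the state space. A \emph{source} at $y\in Q$ is an individual which occupies no site and which fills $y$, if it is vacant, at rate $1$ with an offspring of law $\pi_{i_0,e_0}$. A \emph{state} $\xi$ consists of a set of occupied sites of $Q$ with their types, and a set of sources at distinct sites of $Q$. Its \emph{support}, the set of sites which are occupied or carry a source, must be nonempty. Every individual $u$ also has a \emph{color} $\sigma_u$, taken from some finite set. Colors are inherited and have no effect on the dynamics. A state is \emph{live} if $z$ is vacant, and an occupied site is \emph{attached} if it has an occupied neighbor.

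We construct the process from independent Poisson clocks, of rate $\Lambda$ on each directed edge and of rate $1$ for the possible source at each site. Each ring carries two uniform random variables, which decide whether the birth takes place and which type it produces. This couples all initial states. The filtration of the clocks is $(\F_t)$. The next lemma holds both in $Q$ and in $\Z^d$.

\begin{lem}\label{l.speed}
\emph{(i)} If a path with $k$ edges joins the support to a site $y$, then $\P[\tau_y>t]\leq2^{k+1}e^{-t/2}$.

\emph{(ii)} If $k\geq15d\Lambda t$, then the probability that the clocks ring successively before time $t$ along some path with $k$ edges starting in a given set $B$ is at most $|B|e^{-k}$.
\end{lem}

\begin{proof}
The first vacant site of the path is always filled at rate at least $1$. Hence $\tau_y$ is stochastically dominated by a sum of $k+1$ independent standard exponential variables, which gives (i). The probability in (ii) is at most $|B|(2d\Lambda t)^k/k!$.
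\end{proof}

\begin{lem}\label{l.box}
There is an integer $K\leq C$ with the following property. If a configuration and the target lie in $Q_n$, then the arrival times $\tau$ in $\Z^d$ and $\tau'$ in $Q_{Kn}$ satisfy $\P[\tau\neq\tau']\leq2e^{-n}$ and $\E|\tau-\tau'|\leq C$.
\end{lem}

\begin{proof}
By Lemma~\ref{l.speed}(i), there is $t\leq Cn$ with $\P[\tau>t]\leq e^{-n}$, and both times have second moment at most $Cn^2$. By (ii), for $K$ large, the process in $\Z^d$ leaves $Q_{Kn}$ before time $t$ with probability at most $e^{-n}$. The two processes agree until it does. This proves the first bound, and the second follows from the Cauchy--Schwarz inequality.
\end{proof}

For an individual $u$ and a vacant site $y$, let $b_{uy}$ be the rate at which $u$ fills $y$, and let $\pi_{uy}$ be the law of the offspring when $b_{uy}>0$. The state obtained from $\xi$ by adding an individual of type $j$ and color $\sigma$ at $y$ is denoted by $\xi+(y,j,\sigma)$. For a law $\pi$ we abbreviate
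\[
\varphi\big(\xi+(y,\pi,\sigma)\big):=\int\varphi\big(\xi+(y,j,\sigma)\big)\,\pi(dj),
\]
and we omit the color when it is irrelevant. The generator is
\begin{equation}\label{e.L}
L\varphi(\xi)=\sum_u\sum_{y\text{ vacant}}b_{uy}\Big(\varphi\big(\xi+(y,\pi_{uy},\sigma_u)\big)-\varphi(\xi)\Big).
\end{equation}

Let $\sigma_*$ be the color of the individual which occupies $z$. A \emph{payoff} is either a measurable function $g(t,\sigma)$ with values in $[0,1]$, or the function $g(t,\sigma)=t$. It is \emph{smooth} if it is $C^1$ in $t$ with bounded derivative. We set
\[
h_g(t,\xi):=\E_\xi\big[g(t+\tau,\sigma_*)\big]\qquad\text{and}\qquad f(\xi):=\E_\xi[\tau].
\]
For smooth $g$ we have $(\partial_t+L)h_g=0$ on live states. For an occupied site $y$ we set
\[
G(\xi,y):=\P_\xi\big[\text{the occupant of $z$ is, or descends from, the individual at $y$}\big].
\]
Ancestry is counted from the state $\xi$ onwards, so the individuals of $\xi$ are regarded as unrelated.

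\smallskip

A \emph{division} of a live state is a partition of its individuals into two groups $U$ and $V$ such that either
\begin{enumerate}
\item[(a)] $U$ consists of sources and $V$ is nonempty, or
\item[(b)] $U$ consists of the individual occupying an attached site $y$.
\end{enumerate}
After splitting each color into two copies, we may suppose that the groups have no color in common. Offspring join the group of their parent. For $a\in[0,\infty]$, let $\P^a$ be the law of the process in which the members of $U$ do not reproduce before time $a$. We say that $U$ \emph{wins} if the occupant of $z$ belongs to $U$, and set
\[
G_a:=\P^a[U\text{ wins}].
\]
In case (b) we have $G_0=G(\xi,y)$, and we write $h^y_g(t,\xi):=\E^\infty[g(t+\tau,\sigma_*)]$. This quantity depends on neither the type nor the color at $y$.

\begin{lem}\label{l.div}
We have $f\leq Cn$. For every division, $\E^\infty[\tau]\leq Cn$, and $\E^a[g(\tau,\sigma_*)]\to\E^\infty[g(\tau,\sigma_*)]$ as $a\to\infty$ for every payoff $g$. In case \emph{(b)}, $G_a\leq Ce^{-a/2}$.
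\end{lem}

\begin{proof}
Since $d\geq2$, any two neighbors of a site $y$ in $Q$ are joined by a path in $Q\setminus\{y\}$ with at most four edges. In case (b), the proof of Lemma~\ref{l.speed}(i) applies under $\P^\infty$ to paths avoiding $y$. This gives the bounds on the means. It also shows that all the neighbors of $y$ are occupied by time $a$, except with probability $Ce^{-a/2}$, and then $U$ cannot win. The convergence holds because $\P^a$ and $\P^\infty$ agree up to time $a$ and $f$ is bounded.
\end{proof}

\section{Delaying part of the population}\label{s.delay}

This section is devoted to the following version of Theorem~\ref{t.comp}. The theorem follows by applying it in $Q_{Kn}$ and using Lemma~\ref{l.box}.

\begin{prop}\label{p.comp}
Let $\xi,\xi'$ be states with supports $B,B'$. If every point of $B$ is within distance $r$ of $B'$, then $f(\xi')\leq f(\xi)+C(r+\log n)$.
\end{prop}

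\subsection{A heuristic argument}
This subsection is informal and is not used in the proofs.

Suppose that we increase the delay of $U$ from $a$ to $a+da$. The descendants of $U$ are shifted rigidly in time, except at the sites which the two groups reach within $da$ of each other. Such a \emph{contested} site passes from $U$ to $V$. In the absence of heredity, this changes the ancestry of the site and nothing else. Call the contest relevant if the occupant of $z$ descends from the site. The expected number of relevant contests, summed over all $a$, is then the total decrease of $G_a$. It is at most $G_0$, however distant the target is.

In the presence of heredity, a contest also changes the type at the site, with probability of order $\ep$. We estimate the effect by comparing both types with an individual which never reproduces. That is again a question about a delay, with one vacant site fewer. Suppose that, for these smaller problems, an infinite delay changes the law of the outcome by at most $M$ times the winning probability. Then the number of relevant contests is at most $G_0/(1-\ep M)$, and we recover the same statement with $1/(1-\ep M)$ in place of $M$. The value $M=2$ propagates if $\ep\leq\frac14$.

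\subsection{The commutator formula}
Fix a division. For a function $\varphi=\varphi(s,\xi,y,u,v)$, define
\[
\langle\varphi\rangle_a:=\E^a\Big[\int_{a\wedge\tau}^{\tau}\sum_{u\in U,\,v\in V}\ \sum_{y\text{ vacant}}b_{uy}b_{vy}\,\varphi(s,\xi_s,y,u,v)\,ds\Big].
\]
In a nonzero term at most one of $u,v$ is a source, so $y$ has an occupied neighbor. We need three such functions:
\begin{align*}
\gamma&:=G\big(\xi+(y,\pi_{vy}),y\big),\\
R_g&:=h_g\big(s,\xi+(y,\pi_{vy},\sigma_v)\big)-h_g\big(s,\xi+(y,\pi_{vy},\sigma_u)\big),\\
H_g&:=h_g\big(s,\xi+(y,\pi_{vy},\sigma_u)\big)-h_g\big(s,\xi+(y,\pi_{uy},\sigma_u)\big).
\end{align*}
They measure the relevance of a contest, the effect of the change of color and the effect of the change of type.

\begin{lem}\label{l.comm}
For a smooth payoff $g$, the function $a\mapsto\E^a[g(\tau,\sigma_*)]$ is Lipschitz and, for almost every $a$,
\begin{equation}\label{e.comm}
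\frac{d}{da}\E^a\big[g(\tau,\sigma_*)\big]=\E^a\big[\partial_tg(\tau,\sigma_*);\,U\text{ wins}\big]+\langle R_g\rangle_a+\langle H_g\rangle_a.
\end{equation}
\end{lem}

\begin{proof}
Write $h=h_g$, and split $L=L_U+L_V$ according to the group of $u$ in~\eqref{e.L}. Let $q_U:=L_Uh$ and $q_V:=L_Vh$ on live states, and let both vanish on the other states. These functions are bounded.

\emph{Step 1.} We claim that, on live states,
\begin{equation}\label{e.bracket}
L_Vq_U-L_Uq_V=\sum_{u\in U,\,v\in V}\sum_yb_{uy}b_{vy}\,(R_g+H_g).
\end{equation}
A birth in one group creates no new transition for the other. The left side is therefore a sum over pairs consisting of a birth by $u\in U$ at a site $x$ and a birth by $v\in V$ at a site $y$, weighted by $b_{ux}b_{vy}$ and averaged over the two types. Let $h^u$, $h^v$ and $h^{uv}$ be the values of $h$ after the first, the second and both of these births. The pair contributes
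\[
\indc_{\{x\neq y,\ y\neq z\}}(h^{uv}-h^v)-(h^u-h)-\indc_{\{x\neq y,\ x\neq z\}}(h^{uv}-h^u)+(h^v-h).
\]
This vanishes if $x,y,z$ are distinct. It also vanishes if $x=z\neq y$, because then $h^{uv}=h^u$, and similarly if $y=z\neq x$. If $x=y$ it equals $h^v-h^u$, whose average is $R_g+H_g$. This proves~\eqref{e.bracket}.

\emph{Step 2.} We represent $q_U$. We have $\partial_th=-q_U-q_V$ on live states and $\partial_th=\partial_tg(t,\sigma_*)$ on the others. Hence, on live states,
\[
\partial_tq_U=L_U\partial_th=-L_U(q_U+q_V)+\sum_{u\in U}b_{uz}\,\partial_tg(t,\sigma_u),
\]
and so
\[
(\partial_t+L)q_U=L_Vq_U-L_Uq_V+\sum_{u\in U}b_{uz}\,\partial_tg(t,\sigma_u).
\]
We apply Dynkin's formula under $\P^a$ between the times $a\wedge\tau$ and $\tau$. The expected time integral of the last sum is the first term on the right side of~\eqref{e.comm}, since $b_{uz}$ is the rate at which $u$ fills the target. As $q_U$ vanishes at time $\tau$, we deduce from~\eqref{e.bracket} that the right side of~\eqref{e.comm} equals $-\E^\infty[q_U(a,\xi_a);\,\tau>a]$.

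\emph{Step 3.} The conclusion. By the Markov property at time $a$ and Dynkin's formula under $\P^\infty$, whose generator is $L_V$,
\[
\E^a[g(\tau,\sigma_*)]=\E^\infty[h(a\wedge\tau,\xi_{a\wedge\tau})]=h(0,\xi_0)-\int_0^a\E^\infty[q_U(s,\xi_s);\,\tau>s]\,ds.\qedhere
\]
\end{proof}

\subsection{Counting the contests}
Set $\beta:=2\ep/(1-2\ep)$, and note that $\beta<1$.

\begin{prop}\label{p.law}
The following hold for every division of a live state and every payoff $g$ with values in $[0,1]$.
\begin{enumerate}
\item[(i)] The function $a\mapsto G_a$ is nonincreasing, and $\int_0^\infty\langle\gamma\rangle_a\,da\leq G_0/(1-2\ep)$.
\item[(ii)] If $g$ vanishes on the colors of $U$, then $\E^\infty[g(\tau,\sigma_*)]\geq\E^0[g(\tau,\sigma_*)]-\beta G_0$.
\item[(iii)] $\big|\E^\infty[g(\tau,\sigma_*)]-\E^0[g(\tau,\sigma_*)]\big|\leq2G_0$.
\end{enumerate}
\end{prop}

The proof is an induction which passes through the next lemma. Let $k\geq0$, $M\geq1$ and $\kappa\geq0$ with $(2d)^\kappa\leq1+\ep$. We say that a payoff $g$ has \emph{property $\mathsf P(k,M,\kappa)$} if
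\begin{equation}\label{e.P}
\big|h_g(t,\zeta)-h^y_g(t,\zeta)\big|\leq M\,G(\zeta,y)^{1-\kappa}
\end{equation}
for all $t\geq0$, all live states $\zeta$ with at most $k$ vacant sites, and all attached sites $y$. If Proposition~\ref{p.law} holds for such states, then (iii), applied to the time translates of $g$, shows that every payoff with values in $[0,1]$ has property $\mathsf P(k,2,0)$.

\begin{lem}\label{l.type}
Suppose that Proposition~\ref{p.law} holds for states with at most $k$ vacant sites, and let $g$ be a smooth payoff with property $\mathsf P(k,M,\kappa)$. Let $\xi$ be a live state with at most $k+1$ vacant sites, and let $y$ be a vacant site with an occupied neighbor. Then, for all $t$ and $\sigma$ and any two offspring laws $\pi,\pi'$ of the model,
\[
\big|h_g\big(t,\xi+(y,\pi,\sigma)\big)-h_g\big(t,\xi+(y,\pi',\sigma)\big)\big|\leq\ep M\,G\big(\xi+(y,\pi),y\big)^{1-\kappa}.
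\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l.type} under~\eqref{e.H}]
If $y=z$, the left side is zero. Otherwise set $\zeta_j:=\xi+(y,j,\sigma)$. Since $h^y_g(t,\zeta_j)$ does not depend on $j$, the difference to be estimated is
\[
\int\big(h_g(t,\zeta_j)-h^y_g(t,\zeta_j)\big)\,(\pi-\pi')(dj).
\]
Condition~\eqref{e.H} gives $|\pi-\pi'|\leq\ep\pi$ as measures. We conclude by~\eqref{e.P} and Jensen's inequality.
\end{proof}

The proof under~\eqref{e.S} is postponed to Section~\ref{s.sel}.

\begin{proof}[Proof of Proposition~\ref{p.law}]
No live state has zero vacant sites. Assume the proposition for states with at most $k$ vacant sites, and consider a division of a state with $k+1$ of them. By Lemma~\ref{l.type}, every smooth $g$ with values in $[0,1]$ satisfies $|H_g|\leq2\ep\gamma$ along the process.

First let $g$ be the indicator of the colors of $V$. Then $R_g=\gamma$, and~\eqref{e.comm} gives
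\[
-\frac{d}{da}G_a\geq(1-2\ep)\langle\gamma\rangle_a.
\]
This proves (i). Next let $g$ be smooth and vanish on the colors of $U$. The first term on the right side of~\eqref{e.comm} is zero, and $R_g\geq0$. The derivative is therefore at least $-2\ep\langle\gamma\rangle_a$, and (ii) follows from (i) and Lemma~\ref{l.div}. It extends to measurable $g$ by approximation in $L^1$ of the sum of the two laws of $(\tau,\sigma_*)$.

Finally, for general $g$, we apply (ii) to $g$ multiplied by the indicator of the colors of $V$. This gives
\[
\E^\infty[g(\tau,\sigma_*)]\geq\E^0[g(\tau,\sigma_*)]-(1+\beta)G_0.
\]
The same inequality for $1-g$ completes the proof of (iii).
\end{proof}

We now pass to the mean arrival time. In first-passage percolation, the left side of the next estimate is zero.

\begin{prop}\label{p.mean}
For every division of a live state,
\[
\Big|\E^\infty[\tau]-\E^0[\tau]-\int_0^\infty G_a\,da\Big|\leq C\log n.
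\]
\end{prop}

\begin{proof}
By Lemma~\ref{l.div},
\[
\int_0^\infty\langle1\rangle_a\,da\leq Cn^d\int_0^\infty\E^\infty[f(\xi_a);\,\tau>a]\,da\leq Cn^{d+2}=:N.
\]
Choose $\kappa:=c/\log n$, with $c$ so small that $N^\kappa\leq\frac32$ and $(2d)^\kappa\leq1+\ep$. For a division of type (b), we have $G_a\leq G_0$ and $G_a\leq Ce^{-a/2}$. Hence, for some $1\leq C_1\leq C$,
\begin{equation}\label{e.intG}
\int_0^\infty G_a\,da\leq G_0^{1-\kappa}\int_0^\infty\big(Ce^{-a/2}\big)^\kappa\,da\leq\frac{C_1}{\kappa}\,G_0^{1-\kappa}.
\end{equation}
Set $M:=4C_1/\kappa$. We show by induction that $g(t,\sigma)=t$ has property $\mathsf P(k,M,\kappa)$ for all $k$.

There is nothing to prove for $k=0$. Assume the property for $k$, and consider any division of a state with $k+1$ vacant sites. Now $R_g=0$, and Lemma~\ref{l.type} gives $|H_g|\leq\ep M\gamma^{1-\kappa}$. By~\eqref{e.comm}, H\"older's inequality and Proposition~\ref{p.law}(i),
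\begin{equation}\label{e.holder}
\Big|\E^\infty[\tau]-\E^0[\tau]-\int_0^\infty G_a\,da\Big|\leq\ep M(2G_0)^{1-\kappa}N^\kappa\leq\tfrac34MG_0^{1-\kappa}.
\end{equation}
For divisions of type (b), the sum of~\eqref{e.intG} and~\eqref{e.holder} is property $\mathsf P(k+1,M,\kappa)$. This closes the induction. Thus~\eqref{e.holder} holds for every division, and $M\leq C\log n$.
\end{proof}

\subsection{The comparison estimate}
To compare two states, we bury both under the same thick layer of sources.

\begin{proof}[Proof of Proposition~\ref{p.comp}]
Set $t_0:=\log(2n|Q|)$ and $\ell:=\lceil15d\Lambda t_0\rceil$, and let
\[
S:=\{y\in Q:\dist(y,B\cup B')\leq\ell\}.
\]
Every point of $S$ is within distance $r+\ell$ of $B'$. If $z\in S$, then $f(\xi')\leq C(r+\ell)$ by Lemma~\ref{l.speed}(i), and we are done. So assume that $z\notin S$. Let $\hat\xi$ and $\hat\xi'$ be obtained from $\xi$ and $\xi'$ by adding a source at each site of $S$ which does not already have one.

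\emph{Step 1.} We remove the added sources. Apply Proposition~\ref{p.mean} to $\hat\xi$ and to $\hat\xi'$, with $U$ the set of added sources. For $\hat\xi$ we use only that $G_a\geq0$. For $\hat\xi'$, the group $U$ cannot win if $S$ is entirely occupied at time $a$, so Lemma~\ref{l.speed}(i) gives $G_a\leq\min\{1,|Q|2^{r+\ell+1}e^{-a/2}\}$. Therefore
\[
f(\hat\xi)\leq f(\xi)+C\log n\qquad\text{and}\qquad f(\xi')\leq f(\hat\xi')+C(r+\log n).
\]

\emph{Step 2.} We show that $|f(\hat\xi)-f(\hat\xi')|\leq C$. Run the two processes with the same clocks, ignoring colors. Let $\Omega_0\in\F_{t_0}$ be the event that, before time $t_0$, every source in $S$ rings and no path with $\ell$ edges starting in $B\cup B'$ rings successively. By Lemma~\ref{l.speed}(ii),
\[
\P[\Omega_0^c]\leq|Q|e^{-t_0}+|Q|e^{-\ell}\leq1/n.
\]
The processes have the same sources and differ initially only in $B\cup B'$. A new site of disagreement can appear only when an edge from an existing one rings. On $\Omega_0$ they therefore agree, up to time $t_0$, at all sites at distance at least $\ell$ from $B\cup B'$. At time $t_0$ all of $S$ is occupied, so no individual at distance less than $\ell$ ever reproduces again. The agreement thus persists, and the two arrival times are equal on $\Omega_0$. Conditionally on $\F_{t_0}$, each has mean at most $t_0+Cn$, so the contribution of $\Omega_0^c$ is at most $C$.
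\end{proof}

\section{Estimating the random error}\label{s.fluc}

The estimate~\eqref{e.conc} follows from the next proposition, applied in $Q_{Kn}$, and Lemma~\ref{l.box}.

\begin{prop}\label{p.fluc}
For every state $\xi$ in $Q_n$, we have $\Var_\xi(\tau)\leq Cn\log^2n$ and, for $0\leq\lambda\leq n$,
\[
\P_\xi\big[|\tau-f(\xi)|>\lambda\big]\leq C\exp\Big(-\frac{\lambda^2}{Cn\log^2n}\Big).
\]
\end{prop}

\begin{proof}
Consider the martingale $X_k:=\E[\tau\,|\,\F_k]=k\wedge\tau+f(\xi_k)$, with increments $Y_k:=X_{k+1}-X_k$. Let $r_k$ be the largest distance from a point of the support of $\xi_{k+1}$ to the support of $\xi_k$. Proposition~\ref{p.comp}, applied in both directions, gives
\[
|Y_k|\leq C(r_k+\log n)\indc_{\{\tau>k\}}.
\]
By Lemma~\ref{l.speed}(ii), $\P[r_k\geq r\,|\,\F_k]\leq|Q|e^{-r}$ for $r\geq15d\Lambda$. Hence
\[
\E\big[\exp\big(|Y_k|/(C\log n)\big)\,\big|\,\F_k\big]\leq2.
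\]
Orthogonality of the increments now gives $\Var(\tau)\leq C\,\E[\tau+1]\log^2n\leq Cn\log^2n$.

Since $\E[Y_k\,|\,\F_k]=0$, expanding the exponential also gives
\[
\E\big[e^{\theta Y_k}\,\big|\,\F_k\big]\leq\exp(C\theta^2\log^2n)\qquad\text{for }|\theta|\leq c/\log n.
\]
By Lemma~\ref{l.speed}(i), there is $k\leq Cn$ such that $X_k=\tau$ except with probability $e^{-n}$. We conclude by applying the exponential Chebyshev inequality to $X_k-X_0$, with $\theta=\pm c\lambda/(n\log^2n)$.
\end{proof}

We next use the variance bound to reduce a general initial configuration to a single individual. Let $\eta^x$ be the configuration consisting of one individual of type $i_0$ at $x$. For the process in $\Z^d$, define
\[
m(x):=\E_{\eta^0}[\tau_x],
\]
and write $\omega(t):=t^{1/2}\log^2t$ for $t\geq2$.

\begin{prop}\label{p.huy}
Let $z\in Q_n$ and let $\eta$ be a configuration with occupied set $A\subseteq Q_n$. Then, for the process in $\Z^d$,
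\[
\Big|\E_\eta[\tau_z]-\min_{x\in A}m(z-x)\Big|\leq C\omega(n).
\]
\end{prop}

\begin{proof}
We work in $Q_{Kn}$. For a nonempty set $S$, let $\P_S$ be the law of the process started with sources on $S$ and no occupied site, and let $F(S)$ be the mean of $\tau$. By Proposition~\ref{p.comp} and Lemma~\ref{l.box}, the quantities $F(A)$ and $F(\{x\})$ are within $C\log n$ of $\E_\eta[\tau_z]$ and $m(z-x)$ respectively, and $F(A)\leq F(\{x\})+C\log n$ for $x\in A$. It remains to find $x\in A$ with $F(\{x\})\leq F(A)+C\omega(n)$.

Divide a set $S$ with at least two points into two parts whose sizes differ by at most one. Call them $U$ and $V$, in such a way that $G_0\leq\frac12$. Proposition~\ref{p.law}(ii), applied to the indicator that $\tau\leq t$ and $V$ wins, gives
\[
\P_V[\tau\leq t]\geq1-(1+\beta)G_0-\P_S[\tau>t]\geq\frac{1-\beta}2-\P_S[\tau>t].
\]
By Proposition~\ref{p.fluc} and Chebyshev's inequality, the last probability is at most $(1-\beta)/4$ for $t:=F(S)+Cn^{1/2}\log n$. Then $\P_V[\tau\leq t]\geq(1-\beta)/4$, and Chebyshev's inequality under $\P_V$ yields
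\[
F(V)\leq F(S)+Cn^{1/2}\log n.
\]
Starting from $S=A$, we reach a single point after at most $C\log n$ such steps.
\end{proof}

\section{Estimating the nonrandom error}\label{s.bias}

In this section the process lives in $\Z^d$.

\begin{prop}\label{p.bias}
There is a convex, positively homogeneous function $\mu$ on $\R^d$, with $c|x|\leq\mu(x)\leq C|x|$, such that, for all $x\in\Z^d$,
\begin{equation}\label{e.mmu}
-C\log(2+|x|)\leq m(x)-\mu(x)\leq C\omega(2+|x|).
\end{equation}
\end{prop}

We first deduce the two remaining theorems.

\begin{proof}[Proofs of Theorems~\ref{t.arr} and~\ref{t.shape}]
We have already proved~\eqref{e.conc}, and~\eqref{e.bias} is the combination of Propositions~\ref{p.huy} and~\ref{p.bias}. Now fix $\eta$, and apply Theorem~\ref{t.arr} for large $|z|$ with $n=|z|$ and $\lambda=\omega(|z|)$. The right side of~\eqref{e.conc} is then summable over $z$. By the Borel--Cantelli lemma, almost surely,
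\[
|\tau_z-\mu(z)|\leq C\omega(|z|)\qquad\text{for all but finitely many }z.
\]
Since every $\tau_z$ is finite and $\mu(z)\geq c|z|$, this implies Theorem~\ref{t.shape}.
\end{proof}

\subsection{Almost subadditivity}
Lemma~\ref{l.speed} gives $c|x|\leq m(x)\leq C|x|$. We also have
\begin{equation}\label{e.sub}
m(x+y)\leq m(x)+m(y)+C\log(2+|x|+|y|).
\end{equation}
To see this, work in $Q_{Kn}$ with $n:=2+|x|+|y|$ and target $x+y$. The state at time $\tau_x$ has $x$ in its support, so Proposition~\ref{p.comp} compares it with $\eta^x$. The strong Markov property and Lemma~\ref{l.box} then give~\eqref{e.sub}.

By~\eqref{e.sub}, the sequence $2^{-k}m(2^kx)$ is nonincreasing up to errors whose sum is at most $C\log(2+|x|)$. It therefore has a limit $\mu(x)$, which satisfies the first inequality in~\eqref{e.mmu} and $c|x|\leq\mu(x)\leq C|x|$. The function $\mu$ is subadditive and $\mu(2x)=2\mu(x)$. For integers $0\leq j\leq2^k$ we have
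\[
2^k\mu(x)\leq\mu(jx)+(2^k-j)\mu(x)\leq2^k\mu(x),
\]
so $\mu(jx)=j\mu(x)$. Thus $\mu$ extends to a convex, positively homogeneous, Lipschitz function on $\R^d$.

\subsection{Approximate midpoints}
Let $\M_t:=\{x\in\Z^d:m(x)\leq t\}$.

\begin{lem}\label{l.mid}
There is $C_2\leq C$ such that $\M_{2t}\subseteq\M_{t+C_2\omega(t)}+\M_{t+C_2\omega(t)}$ for all $t\geq2$.
\end{lem}

\begin{proof}
Since $m(0)=0$, we may assume that $t$ is large. Choose an integer $n$ with $15d\Lambda t\leq n\leq Ct$ and $\M_{2t}\subseteq Q_n$. Let $\eta_t$ be the configuration at time $t$ of the process started from $\eta^0$. By Lemma~\ref{l.speed}(ii), \eqref{e.conc} and a union bound, the event
\[
\Omega_1:=\big\{A_t\subseteq Q_n\cap\M_{t+\omega(t)}\big\}
\]
has probability at least $1-1/t$. For $x\in\M_{2t}$, the Markov property, Proposition~\ref{p.fluc} and Lemma~\ref{l.box} give
\[
\E\big[\E_{\eta_t}[\tau_x]\big]=\E\big[(\tau_x-t)_+\big]\leq t+\E|\tau_x-m(x)|\leq t+C\omega(t).
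\]
Hence some realization in $\Omega_1$ satisfies $\E_{\eta_t}[\tau_x]\leq t+C\omega(t)$. For this realization, Proposition~\ref{p.huy} provides $y\in A_t$ with $m(x-y)\leq t+C\omega(t)$, and $m(y)\leq t+\omega(t)$ by the definition of $\Omega_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.bias}]
Only the second inequality in~\eqref{e.mmu} is left.

\emph{Step 1.} We show that, for all $t\geq2$,
\begin{equation}\label{e.hull}
\{x\in\R^d:\mu(x)\leq t\}\subseteq\conv\M_{t+C\omega(t)}.
\end{equation}
We may assume that $t$ is so large that $\omega(2s)\leq\frac32\omega(s)$ and $3C_2\omega(2s)\leq s$ for all $s\geq t$. For such $s$, the number $s':=s+3C_2\omega(2s)$ satisfies
\[
s'+C_2\omega(s')\leq s+4C_2\omega(2s)\leq s+6C_2\omega(s).
\]
Lemma~\ref{l.mid}, applied at $s'$, therefore gives
\[
\conv\M_{2s+6C_2\omega(2s)}\subseteq2\conv\M_{s+6C_2\omega(s)}.
\]
By iteration, $2^{-k}\M_{2^kt}\subseteq\conv\M_{t+6C_2\omega(t)}$ for all $k$. A point with dyadic rational coordinates and $\mu(x)<t$ belongs to the left side for large $k$. Taking closures proves~\eqref{e.hull}.

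\emph{Step 2.} The conclusion. Set $\Delta(R):=\max_{|x|\leq R}(m(x)-\mu(x))\geq0$, and let $N\leq C$ be an integer chosen below. Take $R\geq2$ and $x\in\Z^d$ with $|x|\leq R$. If $\mu(x)<2N$, then $m(x)\leq C$. Otherwise set $t:=\mu(x)/N$ and $t':=t+C\omega(t)$, with the constant of~\eqref{e.hull}. By Carath\'eodory's theorem,
\[
x=\sum_{k=0}^d\alpha_ky_k,\qquad\text{where }\alpha_k\geq0,\quad\sum_{k=0}^d\alpha_k=N\quad\text{and}\quad m(y_k)\leq t'.
\]
The lattice point $x':=\sum_k(\alpha_k-\lfloor\alpha_k\rfloor)y_k$ satisfies $|x'|\leq CR/N$, with $C$ independent of $N$. We choose $N$ so that $|x'|\leq R/2$. By the convexity of $\mu$ and the first inequality in~\eqref{e.mmu},
\[
m(x')\leq\mu(x')+\Delta(R/2)\leq\sum_k(\alpha_k-\lfloor\alpha_k\rfloor)\,t'+\Delta(R/2)+C\log R.
\]
Applying~\eqref{e.sub} at most $N$ times, we get
\[
m(x)\leq\sum_k\lfloor\alpha_k\rfloor\,t'+m(x')+C\log R\leq Nt'+\Delta(R/2)+C\log R.
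\]
Since $Nt'\leq\mu(x)+C\omega(R)$, it follows that $\Delta(R)\leq\Delta(R/2)+C\omega(R)$. Summing over dyadic scales gives $\Delta(R)\leq C\omega(R)$.
\end{proof}

\section{The case of weak selection}\label{s.sel}

It remains to prove Lemma~\ref{l.type} under~\eqref{e.S}. We return to the notation of Section~\ref{s.basic}. The offspring laws may now be far apart, but a change of type has little effect: it alters the birth rates only slightly, and it is passed on with probability at most $\rho$. With $\delta:=\Lambda-1$, our assumptions read
\begin{equation}\label{e.par}
\rho=1-20\ep\geq0\qquad\text{and}\qquad6d\delta\leq\ep^2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l.type} under~\eqref{e.S}]
We prove the following claim by induction on $l\leq k$. If $g$ is any smooth payoff with property $\mathsf P(k,M,\kappa)$, for any allowed $M$ and $\kappa$, and if two live states $\zeta,\zeta'$ with at most $l$ vacant sites differ only in the type at one site $x$, then
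\begin{equation}\label{e.claim}
|h_g(t,\zeta)-h_g(t,\zeta')|\leq\ep M\,G(\zeta',x)^{1-\kappa}.
\end{equation}
The lemma is trivial for $y=z$, and for $y\neq z$ it follows from the case $l=k$ by averaging over the two types and using Jensen's inequality. The claim is empty for $l=0$, so assume it for $l-1$. We write $h=h_g$.

In the first two steps, $\xi$ is a live state with at most $l$ vacant sites, $y$ is a vacant site with an occupied neighbor, $\sigma$ is any color, $\pi$ and $\pi'$ are laws on $I$, and $\bar G:=G(\xi+(y,\pi'),y)$.

\emph{Step 1.} We change the type of a newborn. Give the individual at $y$ a color of its own, and apply the induction hypothesis to the indicator of that color, with $M=2$ and $\kappa=0$. This shows that
\begin{equation}\label{e.Gj}
G(\xi+(y,j),y)\leq(1+2\ep)\,G(\xi+(y,j'),y)\qquad\text{for all }j,j'\in I.
\end{equation}
By the induction hypothesis and~\eqref{e.Gj}, the oscillation of $j\mapsto h(t,\xi+(y,j,\sigma))$ is at most $\ep(1+2\ep)M\bar G^{1-\kappa}$. Hence
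\begin{equation}\label{e.new}
\big|h(t,\xi+(y,\pi,\sigma))-h(t,\xi+(y,\pi',\sigma))\big|\leq\|\pi-\pi'\|\,\ep(1+2\ep)M\bar G^{1-\kappa}.
\end{equation}
Both~\eqref{e.Gj} and~\eqref{e.new} are trivially true if $y=z$.

\emph{Step 2.} We remove a newborn. The claim is that
\begin{equation}\label{e.vac}
\big|h(t,\xi+(y,\pi',\sigma))-h(t,\xi)\big|\leq6dM\bar G^{1-\kappa}.
\end{equation}
If $y=z$, then $\bar G=1$ and $f(\xi)\leq1$, so the left side is at most $1$. Let $y\neq z$, fix $j$, and consider the division of type (b) of the state $\xi+(y,j,\sigma)$ at $y$. Until time $\tau_y$, the process started from $\xi$ evolves off $y$ as under $\P^\infty$. The strong Markov property gives
\[
h(t,\xi)-h^y(t,\xi+(y,j,\sigma))=\E_\xi\big[(h-h^y)(t+\tau_y,\xi_{\tau_y});\,\tau_y<\tau\big].
\]
The site $y$ is filled at a rate between $1$ and $4d+1$. Given the trajectory under $\P^\infty$, the density of $\tau_y$ at $a$ is thus at most $(4d+1)e^{-a}$. By~\eqref{e.Gj} and Proposition~\ref{p.law}(i), which is available for this division,
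\[
\E_\xi\big[G(\xi_{\tau_y},y);\,\tau_y<\tau\big]\leq(4d+1)(1+2\ep)\int_0^\infty e^{-a}G_a\,da\leq5d\,G_0.
\]
By~\eqref{e.P} and Jensen's inequality, $|h(t,\xi)-h^y(t,\xi+(y,j,\sigma))|\leq5dMG_0^{1-\kappa}$. We apply~\eqref{e.P} once more, to the state $\xi+(y,j,\sigma)$, and average over $j$ with law $\pi'$. This gives~\eqref{e.vac}.

\emph{Step 3.} We compare the generators. Let $i$ and $i'$ be the types at $x$ in $\zeta$ and $\zeta'$. For a live state $\xi$ reached from $\zeta$, let $\xi'$ be the same state with type $i'$ at $x$. For each vacant neighbor $y=x+e$, write
\[
b_y:=b(i,e),\quad b'_y:=b(i',e),\quad\pi_y:=\pi_{i,e},\quad\pi'_y:=\pi_{i',e},\quad\Gamma_y:=G(\xi'+(y,\pi'_y),y).
\]
The generator applied to $\xi\mapsto\varphi(\xi')$ equals $(L\varphi)(\xi')+\mathcal D\varphi(\xi)$, where, with $\sigma$ the color at $x$,
\begin{align*}
\mathcal D\varphi(\xi):={}&\sum_yb_y\Big(\varphi\big(\xi'+(y,\pi_y,\sigma)\big)-\varphi\big(\xi'+(y,\pi'_y,\sigma)\big)\Big)\\
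&+\sum_y(b_y-b'_y)\Big(\varphi\big(\xi'+(y,\pi'_y,\sigma)\big)-\varphi(\xi')\Big).
\end{align*}
Set $\alpha:=\rho\ep(1+2\ep)+6d\delta$. By~\eqref{e.par}, $\alpha\leq\ep(1-17\ep)$. Dynkin's formula, \eqref{e.new} and~\eqref{e.vac} give
\begin{equation}\label{e.diff}
|h(t,\zeta)-h(t,\zeta')|=\Big|\E_\zeta\int_0^\tau\mathcal Dh(t+s,\xi_s)\,ds\Big|\leq\alpha M\,\E_\zeta\int_0^\tau\sum_yb_y\Gamma_y^{1-\kappa}\,ds.
\end{equation}

\emph{Step 4.} The conclusion. Let $\chi:=G(\cdot,x)$. Conditioning on the first birth shows that
\[
(L\chi)(\xi')=-\sum_yb'_y\Gamma_y\leq-(1-\delta)\sum_yb_y\Gamma_y.
\]
To estimate $\mathcal D\chi(\xi)$, color the individual at $x$ red and all the others, including the newborn at $y$, blue. On the states involved, $\chi$ then agrees with the function $h$ associated with the indicator of red. Steps 1 and 2 allow any color for the newborn, so they apply with $M=2$ and $\kappa=0$ and give $|\mathcal D\chi|\leq2\alpha\sum_yb_y\Gamma_y$. As $\delta+2\alpha\leq3\ep$ and $\chi$ vanishes at time $\tau$, Dynkin's formula yields
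\[
\E_\zeta\int_0^\tau\sum_yb_y\Gamma_y\,ds\leq\frac{G(\zeta',x)}{1-3\ep}.
\]
Moreover $\E_\zeta\int_0^\tau\sum_yb_y\,ds\leq2d$, since the individual at $x$ has at most $2d$ children. Applying H\"older's inequality in~\eqref{e.diff} and using $(2d)^\kappa\leq1+\ep$, we obtain
\[
|h(t,\zeta)-h(t,\zeta')|\leq\frac{(1-17\ep)(1+\ep)}{1-3\ep}\,\ep M\,G(\zeta',x)^{1-\kappa}.
\]
The fraction is at most $1$. This proves~\eqref{e.claim} and completes the induction.
\end{proof}

\end{document}
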